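\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Mg}{\overline{\mathcal M}_g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Coinvariants on planar curves]{Failure of the Verlinde Rule for the
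$\widehat{\mathfrak{sl}}_n$ Spaces of Coinvariants on Planar Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A projective curve defines a space of coinvariants of each integrable
$\widehat{\mathfrak{sl}}_n$ module. For smooth and nodal curves the Verlinde
rule computes its dimension. We prove that the rule does not extend to curves
with planar singularities. If $n\ge6$ and the level is large, the dimension
jumps on every such curve with a point of large multiplicity, and the Verlinde
bundle has no extension to these curves as a vector bundle.

We deduce that limits of bundles with trivial determinant need not lie in the
closure of such bundles on the limit curve, and that the moduli stacks of
torsion-free sheaves on a reduced planar curve can be non-reduced. The proof
compares the first Chern class of the Verlinde bundle with an upper bound for
the degree of a family of conformal blocks.
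\end{abstract}
\maketitle

\section{Introduction}
Let $\g=\mathfrak{sl}_n$, and let $L$ be the integrable vacuum module of
$\widehat\g$ of level $k$. An integral projective curve $C$ with a smooth point
$p$ defines the space of coinvariants
$$
I(C)=L/\bigl(\g\otimes\cO(C\setminus p)\bigr)L .
$$
Its dual is the space of conformal blocks. If $C$ has at most nodes, then
$\dim I(C)$ is the Verlinde number $v_g$, where $g$ is the arithmetic genus
\cite{TUY,F}.

When the geometric data degenerate further, the dimension can only grow.
Feigin, Kedem, Loktev, Miwa and Mukhin \cite{FKLMM1,FKLMM2} studied whether it
does grow, and proved that it does not for $\mathfrak{sl}_2$ and points
colliding on a line. In this paper we consider the same question for
degenerations of the curve. A theory of conformal blocks over compactifications
of $\mathcal M_g$ by curves with worse singularities is suggested by Belkale
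and Fakhruddin in \cite{BF}.

The natural class to test is that of curves with planar singularities. For
these the abelian theory behaves as well as it does for nodes: compactified
Jacobians are reduced, irreducible, flat in families and autodual
\cite{AIK,A}. In higher rank, every torsion-free sheaf is a limit of vector
bundles \cite{R}. We show that the Verlinde rule nevertheless fails.

Set
\begin{equation}\label{wn}
w_n=\frac1{2\pi^2}\sum_{r\ge1}\frac{\min(r,n)}{r^2},\qquad
\varepsilon_n=\frac{12w_n-2}{n^2}.
\end{equation}
For $n\ge6$ the sum exceeds $1+\frac12+\dots+\frac16+\frac67>\frac{\pi^2}3$, so
$\varepsilon_n>0$. Hence there are coprime integers $a,b$ with
\begin{equation}\label{ab}
\Bigl(1+\frac1a\Bigr)\Bigl(1+\frac1b\Bigr)<1+\varepsilon_n .
\end{equation}
For example, one can take $n=9$, $a=600$, $b=601$. Our main result
(Theorems \ref{MAIN} and \ref{GLOBAL}) is that, for all sufficiently large $k$,
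$$
\dim I(C)>v_g
$$
for every curve $C$ with planar singularities which has a point of type
$y^a=x^b$, or any point of multiplicity at least $ab$. No other definition of
conformal blocks can remove the jump, because the Verlinde bundle does not
extend as a vector bundle over the curve $y^a=x^b$.

There are two consequences for sheaves on this curve. First, some limits of
rank $n$ bundles with trivial determinant on nearby smooth curves are not
limits of such bundles on the curve itself (Theorem \ref{NS}). For semistable
sheaves on an irreducible curve with a node this cannot happen, as conjectured
by Nagaraj and Seshadri and proved by Sun \cite{S}. Second, the scheme of pairs
of matrices
$$
XY=YX,\qquad Y^a=X^b
$$
is non-reduced for some size, and so is the stack of torsion-free sheaves of
some rank (Theorem \ref{RED}). For a node the corresponding scheme $XY=YX=0$ is
reduced \cite{St}.

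Here is the idea of the proof. Deform $y^a=x^b$ by all monomials of lower
weight. The coinvariants then form a graded module over the polynomial ring in
the parameters. If the dimension does not jump, this module is free. The sum of
the degrees of its generators is then a first Chern class, so it is determined
by the nodal members of the family. We estimate it and find that the average
degree is at least
$$
\frac{nk}{24}\,ab(a-1)(b-1)\bigl(1+\varepsilon_n+o(1)\bigr)
\qquad(k\to\infty).
$$
On the other hand, we prove that no generator has degree greater than
$$
\frac{nk}{24}\,(a^2-1)(b^2-1).
$$
For this we divide a family of conformal blocks by a power of the theta
function and extend the ratio to a graded affine variety. Under (\ref{ab}) the
average exceeds the maximum. The argument says nothing about $n\le5$, where
$\varepsilon_n<0$, or about small levels.

Several ingredients are known. The first Chern class is taken from \cite{MOP},
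which builds on \cite{T}. Chern classes were used as an obstruction to a
geometric description of conformal blocks on stable curves in \cite{BGK}. The
affine variety is a higher rank version of the space of polynomial matrices in
\cite{B}. Our dimension count combines the method of \cite{R} with the Severi
inequality, which plays a similar role in \cite{A}.

The paper is organized in the following way. Section 2 fixes the notation and
introduces the graded family. In Section 3 we estimate the sum of the degrees,
and in Section 4 we bound each degree. Section 5 contains the main theorems and
Section 6 the consequences for sheaves. A lemma on semi-invariants is proved in
the Appendix.

\section{Preliminaries}
\subsection{Spaces of coinvariants}
Let $K=\C((t^{-1}))$ and $O=\C[[t^{-1}]]$, and let $\widehat\g$ be the standard
central extension of $\g\otimes K$. Put $\kappa=n+k$ and $c=k(n^2-1)/\kappa$.
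For a dominant weight $\mu$ of level at most $k$, let $L_\mu$ be the
corresponding irreducible integrable module of level $k$. It is graded by
$\Z_{\ge0}$, with $\g\otimes t^j$ acting in degree $j$. Its conformal weight is
$h_\mu=(\mu,\mu+2\rho)/2\kappa$. We write $L=L_0$.

A curve always means an integral projective curve over $\C$, and genus means
arithmetic genus. We call a curve planar if all its singularities are plane
curve singularities. For distinct smooth points $p_1,\dots,p_s\in C$ with
formal coordinates $t^{-1}$, let $I_{\mu_1,\dots,\mu_s}(C)$ be the space of
coinvariants of $\g\otimes\cO(C\setminus\{p_i\})$ in
$L_{\mu_1}\otimes\dots\otimes L_{\mu_s}$. Thus $I(C)=I_0(C)$.

The Verlinde numbers are expressed through the modular matrix $S$ by
$$
v_g(\mu_1,\dots,\mu_s)=\sum_\nu S_{0\nu}^{2-2g-s}S_{\mu_1\nu}\cdots
S_{\mu_s\nu},\qquad v_g=v_g(0).
$$
They satisfy $v_g\ge1$ and $v_{g+g'}=\sum_\mu v_g(\mu)v_{g'}(\mu)$. Set
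\begin{equation}\label{hbar}
\bar h=\frac1{v_g}\sum_\mu h_\mu\,v_{g-1}(\mu,\mu^*).
\end{equation}

\begin{theorem}\label{KNOWN}
{\rm(i)} $($\cite{TUY,F}$)$ If $C$ has genus $g$ and at most nodes, then
$\dim I_{\mu_1,\dots,\mu_s}(C)=v_g(\mu_1,\dots,\mu_s)$. For $g\ge2$ the spaces
$I(C)$ are fibres of a vector bundle $\mathbb V$ on the stack $\Mg$ of stable
curves.

{\rm(ii)} $($\cite[Theorem 3]{MOP}$)$ Modulo the divisors of reducible curves,
$$
c_1(\mathbb V)=v_g\Bigl(\frac c2\,\lambda-\bar h\,\delta_{\rm irr}\Bigr)
\quad\text{in }\Pic(\Mg)\otimes\mathbb Q .
$$
Here $\lambda$ is the Hodge class and $\delta_{\rm irr}$ is the divisor of
irreducible nodal curves.
\end{theorem}

\subsection{A deformation argument}
\begin{lemma}\label{SEMI}
For a flat family of pointed curves with formal coordinates over an affine
variety, the spaces $I_{\mu_1,\dots,\mu_s}$ are the fibres of a finitely
generated module. Their dimension is therefore upper semicontinuous. For a
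planar curve of genus $g$ it is at least $v_g(\mu_1,\dots,\mu_s)$.
\end{lemma}
\begin{proof}
Coinvariants commute with base change. There is an $m$ such that, for every
$j\ge m$ and every $i$, the family carries a function with leading term $t^j$
at $p_i$ and no other pole. Filter the module of coinvariants by degree. The
associated graded module is generated by the image of
$\bigotimes_iL_{\mu_i}/(\g\otimes t^m\C[t])L_{\mu_i}$, which is
finite-dimensional \cite{TUY}.

Deformations of a planar curve map smoothly onto the deformations of its
singular points (see \cite{DH}). In particular a planar curve can be smoothed,
which gives the last assertion.
\end{proof}

\subsection{A graded family of curves}
Fix coprime $a,b\ge2$. Until Section \ref{secglobal} we put $g=(a-1)(b-1)/2$
and assume $g\ge2$. Let $\Gamma=a\Z_{\ge0}+b\Z_{\ge0}$, and let
$\gamma_1<\dots<\gamma_g=2g-1$ be the positive integers not in $\Gamma$. Their
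sum is known to be $G=(a-1)(b-1)(2ab-a-b-1)/12$. Hence
\begin{equation}\label{sigma}
\sigma:=\sum_{i=1}^g(\gamma_i+1-i)=G-\binom g2=\frac{(a^2-1)(b^2-1)}{24}.
\end{equation}
This number is the weight of the sigma function of the curves below \cite{BEL}.

Consider
$$
f=y^a-x^b+\sum_{ai+bj<ab}u_{ij}x^iy^j,\qquad R=\C[u_{ij}],\qquad
B=\operatorname{Spec}R,\qquad\cA=R[x,y]/(f).
$$
Set $\deg t=1$, $\deg x=a$, $\deg y=b$ and $\deg u_{ij}=ab-ai-bj>0$. The
substitution $x=t^a$, $y=t^b+\cdots$ embeds $\cA$ in $R((t^{-1}))$ and
preserves degrees. The monomials $x^iy^j$ with $j<a$ form an $R$-basis of
$\cA$, and their leading terms are the $t^\gamma$ with $\gamma\in\Gamma$.

Adding one smooth point $\infty$, we get a $\C^*$-equivariant family of planar
curves $C_u$ $(u\in B)$ of genus $g$, with dualizing sheaf
$\cO((2g-2)\infty)$. The curve $C_0$ is $y^a=x^b$. Define
$$
M=(L\otimes R)/(\g\otimes\cA)(L\otimes R).
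$$
This is a finitely generated graded $R$-module with fibres $I(C_u)$.

Let $B^\circ\subset B$ be the open set of curves with at most nodes. The
$R$-module $R[x,y]/(f_x,f_y)$ is free of rank $2g$. Let $\Delta\in R$ be the
determinant of multiplication by $f$ on it. Then $\deg\Delta=2g\,ab$.

\begin{lemma}\label{DISC}
The complement of $B^\circ$ has codimension at least two. The pull-back of
$\delta_{\rm irr}$ to $B^\circ$ is the divisor of $\Delta$.
\end{lemma}
\begin{proof}
By Sard's theorem, applied to $u_{10}$ and $u_{01}$, the general $f$ is a Morse
function. So $B\setminus B^\circ$ lies in a hypersurface whose equation does
not involve $u_{00}$. It also lies in $\{\Delta=0\}$, and $\Delta$ is monic in
$u_{00}$. This proves the first assertion.

By the Morse lemma with parameters, the smoothing parameter of a node is the
corresponding critical value of $f$. Near a point of $B^\circ$, the product of
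these critical values equals $\Delta$ up to a unit.
\end{proof}

Let $\pi:\widetilde C_u\to C_u$ be the normalization, and let $g-\delta(u)$ be
the genus of $\widetilde C_u$. The next lemma is the Severi inequality for our
family (cf. \cite{DH}).

\begin{lemma}\label{SEV}
The set $\{u\in B;\ \delta(u)=\delta\}$ has codimension at least $\delta$.
\end{lemma}
\begin{proof}
Let $u$ be a general point of a component of this set, so that the
normalizations form a family near $u$. A tangent vector to the component is a
polynomial $\dot f\in T_uB=H^0(C_u,\cO((ab-1)\infty))$. Differentiating the
equation $f=0$ along the family of normalizations gives
$\dot f\in(f_x,f_y)\cO_{\widetilde C_u}$. This ideal is contained in the
conductor $\mathfrak c$, which has colength $\delta$ in $\cO_{C_u}$.

Since $\mathfrak c((2g-2)\infty)=\pi_*\omega_{\widetilde C_u}$ and
$ab-1>2g-2$, we have $H^1(\mathfrak c((ab-1)\infty))=0$. Thus $\mathfrak c$
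imposes $\delta$ independent conditions on $\dot f$.
\end{proof}

\section{The determinant of the coinvariants}
\subsection{The degree of the determinant}
The module $\det M=(\Lambda^{v_g}M)^{**}$ is graded and free of rank one. Let
$D$ be the degree of its generator.

\begin{proposition}\label{DEG}
We have $D=v_g\bigl(2g\,ab\,\bar h-\frac c2G\bigr)$.
\end{proposition}
\begin{proof}
The family gives a morphism of stacks $[B^\circ/\C^*]\to\Mg$ which avoids the
reducible curves. The pull-back of $\mathbb V$ is $M$ with its grading, because
rescaling $t$ acts on $L$ through the grading. By Lemma \ref{DISC}, an
equivariant line bundle on $B^\circ$ extends uniquely to a graded free
$R$-module of rank one. The degree of the generator gives an isomorphism
$\Pic[B^\circ/\C^*]\simeq\Z$.

The Hodge bundle has the basis $x^iy^jdx/f_y$ $(ai+bj\le2g-2)$, with degrees
$-\gamma_1,\dots,-\gamma_g$. So $\lambda$ corresponds to $-G$. The bundle
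$\cO(\delta_{\rm irr})$ is generated by $\Delta^{-1}$, of degree $-2g\,ab$. Now
apply Theorem \ref{KNOWN}(ii).
\end{proof}

\begin{example}
The signs can be checked on the cusp $(a,b)=(2,3)$, where the same formula
holds. For $n=2$ and $k=1$ it gives $D=2(\frac{12}8-\frac12)=2$. Indeed,
$I(C_0)$ has a basis consisting of the vacuum and the Sugawara vector, of
degrees $0$ and $2$.
\end{example}

\subsection{The average conformal weight}
\begin{proposition}\label{AV}
For fixed $n$ and $g$ we have
$$
\liminf_{k\to\infty}\frac{\bar h}k\ge\frac n{24}(1+\varepsilon_n).
$$
\end{proposition}
\begin{proof}
Since $v_{g-1}(\mu,\mu^*)=\sum_\nu S_{0\nu}^{2-2g}|S_{\mu\nu}|^2$, the number
$\bar h$ is a convex combination of the numbers
$\bar h_\nu=\sum_\mu|S_{\mu\nu}|^2h_\mu$. We estimate these uniformly in $\nu$.

Write $\mu+\rho$ as a sequence of integers $m_1>\dots>m_n>m_1-\kappa$, defined
up to a common shift, and let $\bar m$ be their mean. In the same way write
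$\nu+\rho$ as $(l_j)$. With $\zeta=e^{2\pi i/\kappa}$ we have
(see \cite[Chapter 13]{K})
$$
h_\mu=\frac1{2\kappa}\Bigl(\sum_i(m_i-\bar m)^2-\frac{n(n^2-1)}{12}\Bigr),
\qquad
|S_{\mu\nu}|^2=\frac{|\det(\zeta^{m_il_j})|^2}{n\kappa^{n-1}} .
$$
A weight together with a shift modulo $\kappa$ is the same thing as an
$n$-element subset $\Xi\subset\Z/\kappa$ with a marked element $m_n$. So to
choose $\mu$ with probability $|S_{\mu\nu}|^2$, we may choose $\Xi$ with
probability $\kappa^{-n}|\det(\zeta^{ml_j})_{m\in\Xi,\,j}|^2$ and then mark an
element uniformly.

First we average over the marking. List the numbers $m/\kappa$, for integers
$m$ with residue in $\Xi$, as an increasing sequence $(z_j)_{j\in\Z}$. After a
translation, $z_j=j/n+\eta_j$, where $\eta_j$ has period $n$ and mean zero. The
markings correspond to the windows $s<j\le s+n$, and for such a window
$$
\frac1{\kappa^2}\sum_i(m_i-\bar m)^2=\frac{n^2-1}{12n}+\sum_{j=1}^n\eta_j^2
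+\frac2n\sum_{j=1}^n\Bigl(j-\frac{n+1}2\Bigr)\eta_{s+j}.
$$
The last term averages to zero over $s$.

Consider the $1$-periodic function equal to $j+\frac12-nz$ for
$z_j<z<z_{j+1}$. Direct integration shows that it has mean zero and mean square
$\frac1{12}+n\sum\eta_j^2$. Parseval's formula then gives Watson's identity
\cite{W}:
$$
\frac1{12}+n\sum_{j=1}^n\eta_j^2
=\frac1{2\pi^2}\sum_{r\ge1}\frac{|p_r|^2}{r^2},
\qquad p_r=\sum_{m\in\Xi}\zeta^{rm}.
$$
Let $w(\nu)$ be the expectation of this quantity. We obtain
\begin{equation}\label{hnu}
\bar h_\nu=\kappa\Bigl(\frac n{24}+\frac{w(\nu)-1/6}{2n}\Bigr)
-\frac{n(n^2-1)}{24\kappa}.
\end{equation}

The functions $\kappa^{-n/2}\det(\zeta^{ml_j})$ of $\Xi$, indexed by the
subsets $\{l_j\}\subset\Z/\kappa$, are orthonormal. Multiplication by $p_r$
gives the sum of the $n$ determinants in which one $l_j$ is replaced by
$l_j+r$. So for $0<r<\kappa$ the expectation of $|p_r|^2$ is the number $N_r$
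of indices $j$ with $l_j+r\notin\{l_1,\dots,l_n\}$ modulo $\kappa$.

Fix $s<\kappa/n$. Two cyclically consecutive $l_j$ are at distance greater than
$s$. Number the $l_j$ backwards from the beginning of this gap. Then at most
$j-1$ of the residues $l_j+1,\dots,l_j+s$ belong to $\{l_1,\dots,l_n\}$. Hence
$$
\sum_{r=1}^sN_r\ge\sum_{j=1}^n\max(0,s-j+1)=\sum_{r=1}^s\min(r,n).
$$
Summation by parts gives
$$
w(\nu)\ge\frac1{2\pi^2}\sum_{1\le r<\kappa/n}\frac{\min(r,n)}{r^2}.
$$
The right hand side tends to $w_n$, and the proposition follows from
(\ref{hnu}) and (\ref{wn}).
\end{proof}

\begin{remark}
The number $\min(r,n)$ is the expectation of $|\tr U^r|^2$ for a random unitary
matrix $U$ of size $n$ (see \cite{DS}). Thus $w_n$ measures the fluctuation of
the eigenvalues of $U$. It grows like $(\log n)/2\pi^2$ and passes $1/6$ at
$n=6$.
\end{remark}

\begin{corollary}\label{BIG}
If $(\ref{ab})$ holds, there is a number $k_0=k_0(n,a,b)$ such that
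$D>v_g\,kn\sigma$ for all $k\ge k_0$.
\end{corollary}
\begin{proof}
Since $c<n^2$, Propositions \ref{DEG} and \ref{AV} give
$$
\liminf_{k\to\infty}\frac D{kv_g}\ge\frac n{24}\,ab(a-1)(b-1)(1+\varepsilon_n).
$$
By (\ref{ab}) and (\ref{sigma}), this is greater than $n\sigma$.
\end{proof}

\section{Sheaves with fixed determinant}
In this section $n\ge2$ and $k\ge1$ are arbitrary, and (\ref{ab}) is not
assumed. Our goal is Proposition \ref{BOUND}.

\subsection{A cone of polynomial matrices}
Call a sheaf acyclic if its $H^0$ and $H^1$ vanish. Let $P=\C[t]^n$, filtered
by the spaces $P_m$ of vectors of degree at most $m$. It is a free module over
$\C[x]$, where $x=t^a$. Let $Z$ be the reduced affine scheme of pairs $(u,Y)$,
where $u\in B$ and $Y$ is a $\C[x]$-linear operator on $P$ such that
$$
(Y-t^b)P_m\subset P_{m+b-1}\quad(m\ge0),\qquad f_u(x,Y)=0.
$$
Let $H$ be the group of filtered $\C[x]$-automorphisms of $P$ which act on
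$\operatorname{gr}P$ by an element of $GL_n(\C)$.

A point of $Z$ makes $P$ a filtered module over $\cO(C_u\setminus\infty)$. The
Rees construction turns it into a torsion-free sheaf $F$ of rank $n$ on $C_u$
with $H^0(F((m+1)\infty))=P_m$ for all $m$. These sheaves are acyclic and form
a flat family over $Z$.

Conversely, let $F$ be an acyclic torsion-free sheaf of rank $n$. Filter
$H^0(C_u\setminus\infty,F)$ by the order of the pole. The associated graded
space is $P$, with $x$ and $y$ acting as $t^a$ and $t^b$. Lifting a homogeneous
$\C[x]$-basis gives a point of $Z$, and isomorphisms of sheaves correspond to
elements of $H$. Thus $[Z/H]$ is the reduced stack of acyclic torsion-free
sheaves of rank $n$ on the curves $C_u$.

Transport of sheaves along $C_u\simeq C_{s\cdot u}$ $(s\in\C^*)$ defines an
action of $\C^*$ on $Z$. It multiplies the component of $Y$ of degree $b-r$ by
$s^r$. So the ring $\C[Z]$ is non-negatively graded.

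Let $Z^{\rm sm}\subset Z$ be the set where $C_u$ is smooth and the bundle
$E=F((1-g)\infty)$ has trivial determinant. It contains suitable sums of
general line bundles, so it is not empty. Let $\cX$ be its closure. This is a
$\C^*$-stable irreducible affine variety, and
$$
\dim\cX=\dim B+N+\dim H,\qquad N=(n^2-1)(g-1)-1=n^2(g-1)-g .
$$
Here $N$ is the dimension of the stack of vector bundles on a fixed curve whose
determinant is isomorphic to $\cO$. Let $\cX^\circ\subset\cX$ be the open set
where $F$ is locally free.

\subsection{Dimension counting}
Call a torsion-free sheaf of rank $n$ \emph{mild} if each of its stalks has a
free direct summand of rank $n-1$.

\begin{lemma}\label{DET}
Let $(u,F)$ be a point of $\cX$. Then $\det E$ is trivial on the smooth locus
of $C_u$. If $F$ is mild, then it is locally free and $\det E\simeq\cO$.
\end{lemma}
\begin{proof}
Choose a map from the spectrum of a discrete valuation ring to $\cX$ which
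sends the closed point to $(u,F)$ and the generic point into $Z^{\rm sm}$. We
get a sheaf $\mathcal E$ on a normal surface, and it is Cohen--Macaulay. The
reflexive sheaf $(\Lambda^n\mathcal E)^{**}$ is trivial on the generic fibre.
The special fibre is a principal prime divisor, so $(\Lambda^n\mathcal E)^{**}$
is trivial. This gives the first assertion.

Since $C_u$ is Gorenstein, $\mathcal Ext^1(E,\cO)=0$. Hence local homomorphisms
$E\to\cO$ lift to $\mathcal E$. If $E$ is mild, then locally
$\mathcal E=\cO^{n-1}\oplus\mathcal I$. The sheaf $\mathcal I$ is reflexive, so
it is locally isomorphic to $(\Lambda^n\mathcal E)^{**}$. Thus $\mathcal E$ is
locally free with trivial determinant.
\end{proof}

\begin{lemma}\label{MILD}
On $C_u$, a bounded family $\cY$ of torsion-free sheaves of rank $n$ which are
not mild has dimension at most $n^2(g-1)-2$ as a stack.
\end{lemma}
\begin{proof}
We may assume that the degree is constant on $\cY$. For large $m$, every
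$F\in\cY$ embeds in $\mathcal G=\cO(m\infty)^n$ and satisfies
$\Ext^1(F,\mathcal G)=0$. If $d$ is the length of the quotient, then
$\dim\Hom(F,\mathcal G)=nd-n^2(g-1)$. It is therefore enough to show that the
points of $\Quot(\mathcal G,d)$ whose kernel is not mild form a set of
dimension at most $nd-2$.

Quotients of length $l$ supported at smooth points depend on $nl$ parameters.
Those supported at a given singular point lie in the punctual Quot scheme of a
smooth surface, which is irreducible of dimension $nl-1$ by \cite{EL}. The
non-cyclic quotients form a proper closed subset of it, of dimension at most
$nl-2$. If the kernel is not mild, then the quotient is non-cyclic at some
singular point. The estimate follows.
\end{proof}

\begin{proposition}\label{CODIM}
The complement of $\cX^\circ$ in $\cX$ has codimension at least two.
\end{proposition}
\begin{proof}
Fix $u$ and put $\delta=\delta(u)$. Let $\cY$ consist of the sheaves
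$F\otimes\xi$, where $F$ is acyclic and not mild and $\xi\in\Pic^0(C_u)$.
Consider the map
$$
\cY\to\Pic(\widetilde C_u),\qquad F\mapsto\det(\pi^*F/\text{torsion}).
$$
It is a morphism on each stratum of a finite stratification. Tensoring by $\xi$
multiplies its value by $\pi^*\xi^n$, and these bundles exhaust
$\Pic^0(\widetilde C_u)$. So all fibres over a component of
$\Pic(\widetilde C_u)$ are isomorphic. By Lemma \ref{MILD} their dimension is
at most
$$
n^2(g-1)-2-(g-\delta)=N+\delta-2 .
$$

By Lemma \ref{DET}, the sheaves in the fibre of $\cX\setminus\cX^\circ$ over
$u$ belong to $\cY$. Their images are classes of divisors supported over
$\infty$ and the singular points. There are only countably many such classes,
so this fibre has dimension at most $N+\delta-2+\dim H$. Lemma \ref{SEV} now
gives $\dim(\cX\setminus\cX^\circ)\le\dim B+N-2+\dim H$.
\end{proof}

\subsection{A bound for the degrees}
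A homogeneous element of $M^*=\Hom_R(M,R)$ is a family of conformal blocks on
the curves $C_u$. We say that it has \emph{weight} $d$ if it lowers the degree
by $d$.

\begin{proposition}\label{BOUND}
Every non-zero homogeneous element $\varphi\in M^*$ has weight $d\le kn\sigma$.
\end{proposition}
\begin{proof}
Let $\cF$ be the charge zero semi-infinite wedge space of $K^n$, whose vacuum
is the wedge of the lattice $O^n$ (see \cite[Chapter 14]{K}). A lattice $\ell$
in the $SL_n(K)$-orbit of $O^n$ has a wedge $e_\ell\in\cF$, defined up to a
scalar. It lies in the level one vacuum module, and $e_\ell^{\otimes k}$ lies
in $L\subset\cF^{\otimes k}$. Gluing $\ell$ to the trivial bundle on
$C_u\setminus\infty$ gives a bundle $E_\ell$ with trivial determinant.

The determinant of the projection along $t^{1-g}\cA^n$ defines an $R$-linear
functional $\theta:\cF\otimes R\to R$. We normalize it to be $1$ on the wedge
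of the complement $\bigoplus_{j\in\Z\setminus\Gamma}t^{j+1-g}\C^n$. By
(\ref{sigma}) this wedge has degree $n\sigma$, so $\theta$ has weight
$n\sigma$. The Lie algebra $\g\otimes\cA$ preserves $t^{1-g}\cA^n$ and is
perfect, so it annihilates $\theta$. Thus $\theta$ is a family of conformal
blocks of level one. By construction, $\theta_u(e_\ell)\ne0$ if and only if
$E_\ell((g-1)\infty)$ is acyclic.

Consider the ratio
$$
\psi(u,\ell)=\frac{\varphi_u(e_\ell^{\otimes k})}{\theta_u(e_\ell)^k}.
$$
For smooth $C_u$, conformal blocks of level $k$ are the sections of the $k$-th
power of the determinant bundle on the integral stack of $SL_n$-bundles
\cite{BL}. Hence $\psi$ depends only on $(u,E_\ell)$, and it defines a non-zero
function on $Z^{\rm sm}$.

This function is regular on $\cX^\circ$. Indeed, by Lemma \ref{DET}, the family
$E$ is locally on $\cX^\circ$ a family of $SL_n$-bundles. By
\cite[Theorem 1.4]{BF} it is trivial on the complement of $\infty$ after an
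\'etale base change. It therefore comes locally from a family of lattices
$\ell$, on which $\theta$ does not vanish. The resulting regular functions
agree on the dense set $Z^{\rm sm}$, so they glue.

By Proposition \ref{CODIM}, $\psi$ extends to the normalization of $\cX$. So it
is integral over the non-negatively graded ring $\C[\cX]$.

It remains to compute its degree. The element $s\in\C^*$ sends $u$ to
$s\cdot u$ and acts on lattices by $t\mapsto t/s$. If $m\in L$ has degree $j$,
then $\varphi_{s\cdot u}(s^{-j}m)=s^{-d}\varphi_u(m)$, and similarly for
$\theta$. Thus $\psi$ is homogeneous of degree $kn\sigma-d$. By integrality
this degree is non-negative.
\end{proof}

\section{The jump of the dimension}
From now on $n\ge6$, the pair $(a,b)$ satisfies (\ref{ab}), and $k\ge k_0$,
where $k_0$ is given by Corollary \ref{BIG}.

\subsection{The curve $y^a=x^b$}
\begin{theorem}\label{MAIN}
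The Verlinde bundle on $B^\circ$ does not extend to a vector bundle on any
neighbourhood of $0\in B$. In particular,
$$
\dim L/\bigl(\mathfrak{sl}_n\otimes\C[t^a,t^b]\bigr)L>v_g .
$$
\end{theorem}
\begin{proof}
Suppose that an extension exists. Its dual and $M^*$ are reflexive, and by
Lemma \ref{DISC} they agree outside a set of codimension two. So $M^*$ is
locally free at $0$. Being graded, it is free with a homogeneous basis. Let
$d_1,\dots,d_{v_g}$ be the weights of this basis. Taking determinants gives
$\sum d_i=D$. Proposition \ref{BOUND} then gives $D\le v_g\,kn\sigma$, contrary
to Corollary \ref{BIG}.

The space in the second assertion is $I(C_0)$. If its dimension were $v_g$, the
graded module $M$ of rank $v_g$ would have $v_g$ generators. It would then be
free, and would provide an extension.
\end{proof}

\subsection{Arbitrary planar curves}\label{secglobal}
\begin{theorem}\label{GLOBAL}
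Let $C$ be a planar curve of genus $g(C)$. Suppose that $C$ has a singular
point analytically isomorphic to $y^a=x^b$, or a point of multiplicity at least
$ab$. Then $\dim I(C)>v_{g(C)}$.
\end{theorem}
\begin{proof}
Suppose that $C$ has a point with local equation $f_1$ of multiplicity at least
$ab\ge2g+2$. The germ $y^a-x^b$ has Milnor number $2g$, so it is
$(2g+1)$-determined. Hence $f_1+\tau(y^a-x^b)=0$ is isomorphic to $y^a=x^b$ for
$\tau\ne0$. This local deformation is induced by a deformation of $C$. By Lemma
\ref{SEMI}, it is enough to treat the first case.

So let $q\in C$ have complete local ring $\widehat\cO=\C[[t^{-a},t^{-b}]]$. Let
$C'$ be the normalization of $C$ at $q$. It is a planar curve of genus
$g'=g(C)-g$, and we mark on it the points $p$ and $q$. Let
$U_\mu\subset L_\mu$ be the space of vectors annihilated by
$\g\otimes\widehat\cO$. The contravariant form identifies $U_\mu$ with
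$I_\mu(C_0)^*$. There is a linear map
\begin{equation}\label{glue}
\bigoplus_\mu I_{0,\mu}(C')^*\otimes U_\mu\to I(C)^*,\qquad
\Phi\otimes w\mapsto\Phi(\,\cdot\otimes w).
\end{equation}

We claim that it is injective. Let $\{w_i\}$ be the union of bases of the
$U_\mu$, with $w_i\in U_{\mu_i}$, and suppose that $\sum\Phi_i\otimes w_i$ maps
to zero. Consider the space of all $(w_i')\in\bigoplus_iL_{\mu_i}$ with
$\sum_i\Phi_i(\,\cdot\otimes w_i')=0$. It is stable under
$\g\otimes\cO(C'\setminus\{p,q\})$. The expansions of these functions at $q$
are dense in $K$, so this space is a $\widehat\g$-submodule. It contains
$(w_i)$. This vector generates $\bigoplus_iL_{\mu_i}$, because its components
in isomorphic summands are linearly independent. Hence all $\Phi_i$ vanish.

Now apply Lemma \ref{SEMI} to every factor in (\ref{glue}), and Theorem
\ref{MAIN} to $U_0$. We obtain
$$
\dim I(C)\ge\sum_\mu v_{g'}(\mu)\dim I_\mu(C_0)
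>\sum_\mu v_{g'}(\mu)v_g(\mu)=v_{g(C)} .
$$
\end{proof}

\section{Miscellaneous results}
Fix $u\in B$ such that $C_u$ is smooth, and map
$T=\operatorname{Spec}\C[\tau]$ to $B$ by $\tau\mapsto\tau\cdot u$. Put
$\deg\tau=1$. We write $\cA_T$ and $M_T$ for the base changes of $\cA$ and $M$.

\subsection{Limits of bundles with trivial determinant}
\begin{theorem}\label{NS}
There is a torsion-free sheaf of rank $n$ on $C_0$ which is a limit of bundles
with trivial determinant on the smooth curves $C_{\tau\cdot u}$, but is not a
limit of bundles with trivial determinant on $C_0$.
\end{theorem}
\begin{proof}
Let $\cX_T\subset Z\times_BT$ be the closure of the preimage of $Z^{\rm sm}$.
It has dimension $1+N+\dim H$. The bundles with trivial determinant on $C_0$
form a stack of dimension $N$. If the theorem is false, then the sheaves which
are not locally free form a subset of codimension at least two in $\cX_T$. The
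proof of Proposition \ref{BOUND} then applies over $T$. It shows that every
non-zero homogeneous element of $\Hom(M_T,\C[\tau])$ has weight at most
$kn\sigma$.

Choose homogeneous $m_1,\dots,m_{v_g}\in M$ whose images form a basis of $M_T$
modulo torsion. Applying the bound to the dual basis, we get
$\deg m_i\le kn\sigma$. But $m_1\wedge\dots\wedge m_{v_g}$ is a non-zero
element of $\det M$, so $\sum\deg m_i\ge D$. This contradicts Corollary
\ref{BIG}.
\end{proof}

\subsection{Commuting matrices}
For an algebra $A$, let $\Rep_d(A)$ be the scheme of its representations in
$\C^d$. Put $A_0=\C[x,y]/(y^a-x^b)$.

\begin{theorem}\label{RED}
For some $d$ the scheme
$$
\Rep_d(A_0)=\{(X,Y);\ XY=YX,\ Y^a=X^b\}
$$
is not reduced. The scheme $\Quot(\cO_{C_0}^d,d)$ and the stack of torsion-free
sheaves of rank $d$ on $C_0$ are not reduced either.
\end{theorem}
\begin{proof}
The scheme $\Rep_d(A_0)$ is the open part of $\Quot(\cO^d,d)$ where the
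quotient is supported away from $\infty$ and $\C^d$ maps onto it. Replacing the
kernel $F$ by $F(-m\infty)$ changes the Quot scheme, \'etale locally, by a
smooth factor. For large $m$ the sheaf $F^*(m\infty)$ is globally generated and
has no $H^1$. The new Quot scheme is then smooth over the stack of torsion-free
sheaves at this point. So the first assertion implies the others.

The same construction shows that the modules supported at smooth points are
dense in $\Rep_d(A_0)$. Indeed, $F(-m\infty)$ deforms to a vector bundle by
\cite{R}, and a general map from this bundle to $\cO^d$ is invertible at the
singular point.

Suppose that $\Rep_d(A_0)$ is reduced for all $d$. Let $\mathfrak t$ be the
$\tau$-power torsion ideal in the coordinate ring of $\Rep_d(\cA_T)$. Then
$\mathfrak t/\tau\mathfrak t$ embeds in $\C[\Rep_d(A_0)]$. Its elements vanish
on the dense set just described, because $\Rep_d(\cA_T)\to T$ is smooth there.
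Hence $\mathfrak t=\tau\mathfrak t$, and so $\mathfrak t=0$. By Lemma
\ref{INV}, the module
$$
E_d=\Lambda^{nd}(\C^n\otimes\cA_T^k)\big/
(\g\otimes\cA_T)\Lambda^{nd}(\C^n\otimes\cA_T^k)
$$
has no $\tau$-torsion. Here exterior powers are taken over $\C[\tau]$.

Take $J\ge2g$. Let $\cF_J$ be the semi-infinite wedge space of
$\C^n\otimes\C^k\otimes K$, in the charge of the wedge of all the $t^j$ with
$j<J$. Grade it so that this wedge has degree zero. It is an integrable
$\widehat\g$-module of level $k$, and $L$ is a graded direct summand. So $M_T$
is a graded direct summand of the coinvariants of $\g\otimes\cA_T$ in
$\cF_J[\tau]$.

For each $j\in\Gamma$, replace the basis vector $t^j$ by the basis element of
$\cA_T$ with that leading term. Let $\cF'\subset\cF_J[\tau]$ be spanned by the
wedges which omit some basis vector of index $j\notin\Gamma$. Since $\cA_T$ is
a ring, $\cF'$ is stable under $\g\otimes\cA_T$. The quotient is
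$\Lambda^{nd}(\C^n\otimes\cA_T^k)$ with $d=k(J-g)$; there is no twist by a
character, because $\g\otimes\cA_T$ is perfect.

All elements of $\cF'$ have degree greater than $J-2g$. So in degrees at most
$J-2g$ the coinvariants of $\cF_J[\tau]$ agree with $E_d$. Letting $J$ grow, we
find that $M_T$ has no $\tau$-torsion. Being graded, it is free, and
$\dim I(C_0)=v_g$. This contradicts Theorem \ref{MAIN}.
\end{proof}

\section{Appendix}
\subsection{A lemma on semi-invariants}
\begin{lemma}\label{INV}
The module $E_d$ embeds in the coordinate ring of
$\Rep_d(\cA_T)\times(\C^d)^k$.
\end{lemma}
\begin{proof}
A point of this scheme gives a module map $\cA_T^k\to\C^d$. It induces a map
from $\Lambda^{nd}(\C^n\otimes\cA_T^k)$ to the line
$\Lambda^{nd}(\C^n\otimes\C^d)$, on which $\g\otimes\cA_T$ acts by zero. This
defines a map $\alpha$ from $E_d$ to the $GL_d$-semi-invariants of weight
$\det^n$. The module $E_d$ is a quotient of the zero weight space
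$(\Lambda^d\cA_T^k)^{\otimes n}$, and $\alpha$ sends a product of $n$ wedges to
a product of $n$ determinants. We construct a left inverse of $\alpha$.

First consider semi-invariants of weight $\det^n$ of arbitrary matrices and
vectors. By the first fundamental theorem they are spanned by products of
traces $\tr(w)$ and of $n$ brackets $[\xi_1,\dots,\xi_d]$. Here $w$ is a word in
the matrices, and each $\xi_i$ is a word applied to a vector. We claim that all
linear relations between such products follow from
\begin{align}
&\sum_{i=0}^d(-1)^i[\xi_0,\dots,\widehat{\xi_i},\dots,\xi_d]\,
[w\xi_i,\xi_2',\dots,\xi_d']=0,\label{rel1}\\
&\tr(w)\,[\xi_1,\dots,\xi_d]=\sum_{i=1}^d[\xi_1,\dots,w\xi_i,\dots,\xi_d].
\label{rel2}
\end{align}

By polarization we may assume that the relation is multilinear in $s$ matrices
and in the vectors. Write each matrix as a vector times a covector, and let $V$
be the span of all the vector variables. The formal products then lie in
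$S^n(\Lambda^dV)\otimes V^{\otimes s}$. Impose the identity
$\sum(-1)^i[v_0,\dots,\widehat{v_i},\dots,v_d]\,v_i=0$, where $v_i$ is either
placed in another bracket or paired with a covector. Following the chain of
matrices which starts there, we end either in another bracket or at one of
$v_0,\dots,v_d$. These two cases give (\ref{rel1}) and (\ref{rel2}).

The relations inside the first factor are the Pl\"ucker relations, and they
reduce it to the Schur module $S_{(n^d)}V$. The operator
$\Omega=\sum E_{ij}\otimes E_{ji}$ acts by $1$ on
$(\Lambda^dV\otimes V)/\Lambda^{d+1}V$. So the remaining relations kill the
image of $\Omega-ns$ in $S_{(n^d)}V\otimes V^{\otimes s}$. For a partition
$\beta$ of $s$, the largest eigenvalue of $\Omega$ on
$S_{(n^d)}V\otimes S_\beta V$ is $n(\beta_1+\dots+\beta_d)$, and it occurs only
on $S_{(n^d)+\beta}V$. Thus only these components, for $\beta$ with at most $d$
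rows, can survive. By the Cauchy formula they make up exactly the space of
semi-invariants of weight $\det^n$ which are multilinear in the covectors. This
proves the claim.

The operators $E_{ii}\otimes w$ $(w\in\cA_T)$ act on $E_d$, commute with each
other, and do not depend on $i$. Send a formal product
$\tr(w_1)\cdots\tr(w_r)[\omega_1]\cdots[\omega_n]$ to
$$
(E_{11}\otimes w_1)\cdots(E_{11}\otimes w_r)
(\omega_1\otimes\dots\otimes\omega_n)\in E_d,
$$
where all words are evaluated in $\cA_T$. The result does not depend on the
order of the brackets, because $SL_n$ acts trivially on $E_d$. Relation
(\ref{rel2}) holds by definition. Relation (\ref{rel1}) holds because its left
hand side maps into the image of $E_{21}\otimes w$. So we have a well-defined
map from the semi-invariants of two arbitrary matrices and $k$ vectors, with
coefficients in $\C[\tau]$, to $E_d$.

Since $GL_d$ is reductive, the semi-invariants in the ideal of $\Rep_d(\cA_T)$
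are spanned by products in which one letter is replaced by $XY-YX$ or by
$f(X,Y)$. These map to zero. We obtain the required left inverse of $\alpha$.
\end{proof}

\begin{thebibliography}{FKLMM2}
\bibitem[AIK]{AIK} A. Altman, A. Iarrobino, S. Kleiman, {\it Irreducibility of
the compactified Jacobian}, in Real and complex singularities (Oslo, 1976),
Sijthoff and Noordhoff, 1977, 1--12.

\bibitem[A]{A} D. Arinkin, {\it Autoduality of compactified Jacobians for
curves with plane singularities}, J. Algebraic Geom. {\bf22} (2013), 363--388.

\bibitem[B]{B} A. Beauville, {\it Jacobiennes des courbes spectrales et
syst\`emes hamiltoniens compl\`etement int\'egrables}, Acta Math. {\bf164}
(1990), 211--235.

\bibitem[BL]{BL} A. Beauville, Y. Laszlo, {\it Conformal blocks and generalized
theta functions}, Comm. Math. Phys. {\bf164} (1994), 385--419.

\bibitem[BF]{BF} P. Belkale, N. Fakhruddin, {\it Triviality properties of
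principal bundles on singular curves}, arXiv:1509.06425.

\bibitem[BGK]{BGK} P. Belkale, A. Gibney, A. Kazanova, {\it Scaling of
conformal blocks and generalized theta functions over
$\overline{\mathcal M}_{g,n}$}, Math. Z. {\bf284} (2016), 961--987.

\bibitem[BEL]{BEL} V. Buchstaber, V. Enolskii, D. Leykin, {\it Rational analogs
of abelian functions}, Funct. Anal. Appl. {\bf33} (1999), 83--94.

\bibitem[DS]{DS} P. Diaconis, M. Shahshahani, {\it On the eigenvalues of random
matrices}, J. Appl. Probab. {\bf31A} (1994), 49--62.

\bibitem[DH]{DH} S. Diaz, J. Harris, {\it Ideals associated to deformations of
singular plane curves}, Trans. Amer. Math. Soc. {\bf309} (1988), 433--468.

\bibitem[EL]{EL} G. Ellingsrud, M. Lehn, {\it Irreducibility of the punctual
quotient scheme of a surface}, Ark. Mat. {\bf37} (1999), 245--254.

\bibitem[F]{F} G. Faltings, {\it A proof for the Verlinde formula},
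J. Algebraic Geom. {\bf3} (1994), 347--374.

\bibitem[FKLMM1]{FKLMM1} B. Feigin, R. Kedem, S. Loktev, T. Miwa, E. Mukhin,
{\it Combinatorics of the $\widehat{\mathfrak{sl}}_2$ spaces of coinvariants},
math-ph/9908003.

\bibitem[FKLMM2]{FKLMM2} B. Feigin, R. Kedem, S. Loktev, T. Miwa, E. Mukhin,
{\it Combinatorics of the $\widehat{\mathfrak{sl}}_2$ spaces of coinvariants
II}, math/0009198.

\bibitem[K]{K} V. Kac, {\it Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem[MOP]{MOP} A. Marian, D. Oprea, R. Pandharipande, {\it The first Chern
class of the Verlinde bundles}, arXiv:1308.4425.

\bibitem[R]{R} C. J. Rego, {\it Compactification of the space of vector bundles
on a singular curve}, Comment. Math. Helv. {\bf57} (1982), 226--236.

\bibitem[St]{St} E. Strickland, {\it On the conormal bundle of the
determinantal variety}, J. Algebra {\bf75} (1982), 523--537.

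\bibitem[S]{S} X. Sun, {\it Moduli spaces of $SL(r)$-bundles on singular
irreducible curves}, math/0303198.

\bibitem[T]{T} Y. Tsuchimoto, {\it On the coordinate-free description of the
conformal blocks}, J. Math. Kyoto Univ. {\bf33} (1993), 29--49.

\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno, Y. Yamada, {\it Conformal field theory
on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure
Math. {\bf19} (1989), 459--566.

\bibitem[W]{W} G. S. Watson, {\it Goodness-of-fit tests on a circle},
Biometrika {\bf48} (1961), 109--114.
\end{thebibliography}
\end{document}
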